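\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{natbib}

\newcommand{\ve}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\AN}{\operatorname{AN}}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Semi-supervised linear regression up to the optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider estimation of the coefficients of the best linear predictor from $n$ labeled and $m$ unlabeled observations, when $E[Y|X]$ need not be linear and the number $p$ of predictors grows. Under a fourth moment condition, and with no sparsity, we construct an estimator that has the normal limit of the fixed-$p$ theory whenever $p=o(n+m)$. In particular $p$ may exceed $n$. The estimator is efficient as soon as $E[Y|X]$ is consistently estimated. When $p=o(n)$, a variant has asymptotic covariance no larger than the sandwich covariance of least squares, or than that of the estimator of Azriel et al., whether or not $E[Y|X]$ can be estimated. Both ranges of $p$ are optimal. The fourth moment is also needed: with $q\in(2,4)$ moments and $m=O(n)$, the critical dimension is $n^{2-4/q}$. For $m=0$ our result removes the logarithmic factors from the best previous condition, $p\log^2n=o(n)$.
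\end{abstract}

\section{Introduction}

\subsection{Background and contribution}

In semi-supervised regression one observes $n$ pairs $(X,Y)$ and $m$ further copies of the predictors $X$. Put $N=n+m$. If $E[Y|X]$ is not linear, the vector $\beta$ of coefficients of the best linear predictor depends on the distribution of $X$, and the unlabeled sample carries information about it. The main result of \citet[Theorem 2]{Azriel} is that, for a fixed number $p$ of predictors and under fourth moment conditions, their partial information (PI) estimator is asymptotically normal and improves on the least squares estimator (LSE). They suggest that an extension to $p=O(\sqrt n)$ should be possible, as for the estimation of a mean \citep{ZBC}, and note that $p>n$ calls for another method.

For fixed $p$ the theory is now well developed. \citet{CC} and \citet{XWS} attain the semi-parametric efficiency bound under smoothness conditions, \citet{Song} treat general $M$-estimators, and \citet{PPI} impute the labels with an arbitrary predictor. Results for large $p$ mostly rely on sparsity \citep{Deng,Ying}. \citet{ChenZhang} allow $\beta$ to be dense, but when the regression of one predictor on the others is dense too, their normal limit requires $p^2\log^2p=o(N)$.

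Without sparsity, the range of $p$ has not been settled even for $m=0$. The LSE can have bias of order $p/n$, so its normal limit may fail beyond $p=o(\sqrt n)$. \citet{CKR} reach $p=o(n^{2/3})$, up to logarithms, by correcting the bias. Higher-order influence functions give $p\lesssim n/\log^3n$ for related bilinear forms, under boundedness assumptions that differ from ours \citep{LMNR,LLGL}. The widest range known to us is $p\log^2 n=o(n)$, obtained by \citet{CK} under fourth moment conditions. A different question, the minimax rate in a correctly specified linear model with $p$ proportional to $n$, is studied by \citet{Lu}.

Here we determine the range. Suppose that the fourth moments of linear functions of $X$ are comparable to their squared second moments.
\begin{itemize}
\item If $p=o(N)$, any fixed number of contrasts of $\beta$ can be estimated with the normal limit of the fixed-$p$ theory. The limit is the efficient one if $E[Y|X]$ is consistently estimated, at any rate. Root-$n$ consistency persists for $p\le c_0N$.
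\item If $p=o(n)$, there is an estimator whose asymptotic covariance matrix is no larger than the fixed-$p$ covariance matrices of the LSE and of PI. No estimate of $E[Y|X]$ is needed.
\item Neither range can be enlarged, and the fourth moment cannot be replaced by any lower moment.
\end{itemize}

\subsection{The suggested methodology in a nutshell}

Let $\Omega=\{E(XX^T)\}^{-1}$. The method of \citet{Azriel} multiplies the regression equation by an adjusted regressor, which is a coordinate of $\Omega X$, and so turns a coefficient into a mean. In vector form, for any initial estimate $b$,
\[
\beta=b+\Omega\,E\{X(Y-b^TX)\}.
\]
The expectation on the right can be estimated without bias by a vector $\xi$ whose length is of order $\sqrt{p/n}$. Suppose that $\hat\Omega$ is independent of $\xi$ and that each bilinear form $u^T\hat\Omega v$ is accurate to order $N^{-1/2}$. Then using $\hat\Omega$ in place of $\Omega$ changes a coordinate of $b+\Omega\xi$ by order $\sqrt{p/(nN)}$, which is $o(n^{-1/2})$ when $p=o(N)$. Everything therefore depends on finding such an $\hat\Omega$. The inverse of the sample Gram matrix will not do, as its bias is of order $p/N$.

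We expand $\Omega$ in a Neumann series around a pilot and estimate about $\log p$ terms without bias. This device is not new; see \citet{Robins}, \citet{LMNR}, \citet{KV} and \citet{CK}. The new ingredient is the variance bound. The variance of a term of order $r$ is a sum over the $r!$ permutations of $r$ factors, and bounding all summands by the largest would cost a logarithm. We show that each change of direction in a permutation reduces the bound on its summand by a power of $p$. Since few permutations have few changes of direction, the factor $r!$ becomes $C^r$.

Section \ref{sec:prel} sets up the notation and Section \ref{sec:main} gives the estimators and the main theorems. Section \ref{sec:opt} treats efficiency and lower bounds, Section \ref{sec:se} treats standard errors, and Section \ref{sec:dis} lists what remains open. Proofs are collected in Appendix \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

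Let $X=(1,X_1,\ldots,X_p)^T\in\R^d$, where $d=p+1$, and let $(X,Y)\sim G$ have finite second moments. We observe $n$ i.i.d.\ copies of $(X,Y)$ and, independently, $m\ge0$ copies of $X$. As in \citet{Azriel}, $\bar E$ is the average over the labeled sample and $\check E$ is the average over all $N$ observations. Put $\nu=n/N$ and
\[
M=E(XX^T),\quad \Omega=M^{-1},\quad \beta=\Omega E(XY),\quad \delta=Y-\beta^TX,\quad \mu(X)=E[Y|X],
\]
where $M$ is assumed invertible. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_r$ is the $L_r$ norm. Our condition on the predictors is that, for some $q\in(2,4]$ and $\kappa\ge1$,
\begin{equation}\tag{M$_q$}
\|v^TX\|_q^4\le\kappa\,\|v^TX\|_2^4\qquad\text{for all }v\in\R^d .
\end{equation}
The main case is $q=4$, which is a dimension-free form of the moment condition on $X$ in \citet{Azriel}. Define
\[
\omega=\sqrt\kappa\,N^{2/q-1},\qquad \zeta=d\omega^2=\kappa d/N^{2-4/q},
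\]
so that $\zeta=\kappa d/N$ when $q=4$. Residuals are measured in the norm
\[
\|f\|_*^2=\sup_{v\ne0}\frac{E\{f^2(v^TX)^2\}}{v^TMv}.
\]
We have $\|f\|_2^2\le\|f\|_*^2\le\operatorname{ess\,sup}E[f^2|X]$, and $\|f\|_*\le\kappa^{1/4}\|f\|_4$ under (M$_4$).

The parameter of interest is $\theta=L^T\beta$, where $L$ is a given $d\times k$ matrix. Let $h=L^T\Omega X$. If $\theta=\beta_j$, then $h$ is the normalized adjusted regressor $X_{j\bullet}/E(X_{j\bullet}^2)$. For a square integrable $\phi=\phi(X)\in\R^k$, a direct calculation gives
\begin{equation}\label{eq:Sigma}
n\Cov\{\bar E(h\delta-\phi)+\check E\phi\}=\nu\Cov(h\delta)+(1-\nu)\Cov(h\delta-\phi)=:\Sigma(\phi).
\end{equation}
Four choices of $\phi$ matter.
\begin{itemize}
\item The choice $\phi=0$ gives the sandwich covariance $\Sigma_{LSE}$.
\item Let $\phi_{PI}$ have coordinates $h_j\,v_j^TX$, where $v_j$ minimizes $\Var\{h_j(\delta-v^TX)\}$. This gives $\Sigma_{PI}$. When $\theta$ consists of coordinates of $\beta$ and $p$ is fixed, the expansion of \citet{Azriel} shows that it is the asymptotic covariance of PI.
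\item Imputing the labels by a function $g=g(X)$ corresponds to $\phi=h(g-\beta^TX)$ and gives $\Sigma_g$.
\item The choice $g=\mu$ gives $\Sigma_{\rm eff}$, and $\Sigma_{\rm eff}\preceq\Sigma(\phi)$ for every $\phi$. For fixed $G$ this is the semi-parametric efficiency bound \citep{XWS}.
\end{itemize}

The diagonal of $\Sigma_{LSE}-\Sigma_{PI}$ is non-negative, but the matrix inequality stated in Theorem 2 of \citet{Azriel} can fail. \citet{Ying} also remark that PI carries no guarantee for linear combinations. For an example, let $X_1,X_2$ be independent $N(0,1)$, $Y=X_1^2-1+X_1X_2$ and $\theta=(\beta_1,\beta_2)^T$. Then $\phi_{PI}=(2X_1,0)^T$ and
\[
\Sigma_{LSE}-\Sigma_{PI}=(1-\nu)\begin{pmatrix}4&2\\2&0\end{pmatrix},
\]
so PI is worse than the LSE for $\beta_1-2\beta_2$. The comparisons in Theorem \ref{thm:main} below do hold in the matrix order.

In asymptotic statements $n\to\infty$. The quantities $G,p,m,L,g$ may depend on $n$, while $q,\kappa,k$ are fixed. We say that $T$ is $\AN(\theta,\Sigma)$ if the bounded Lipschitz distance between the law of $\sqrt n(T-\theta)$ and $N(0,\Sigma)$ tends to zero. For the central limit theorem we assume:
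\begin{itemize}
\item[(R)] $\tr(L^T\Omega L)$, $\|\delta\|_*$ and $\|Y-g\|_*$ are bounded, and $\|h\|^2\{\delta^2+(Y-g)^2\}$ is uniformly integrable.
\end{itemize}
For example, under (M$_4$), condition (R) holds with $g=0$ if $\|h\|_4$ and $\|Y\|_{r}$ are bounded for some $r>4$, and $\|h\|^4$ is uniformly integrable.

\section{Main results}\label{sec:main}

\subsection{Estimating the adjusted regressors}

Given $N$ observations of $X$, define $\hat\Omega$ in two steps. (If $N<14d$, put $\hat\Omega=0$.)
\begin{enumerate}
\item (Pilot) Divide the first half of the sample into $6d+1$ groups of equal size, ignoring any remainder. Let $Q(v)$ be the median over the groups of the group average of $(v^TX)^2$. Let $\tilde M$ be a positive definite matrix that minimizes
\[
\Phi(B)=\sup_{v\ne0}\big|Q(v)/(v^TBv)-1\big|
\]
to within $1/N$. For definiteness, take the first such matrix in a fixed enumeration of the rational ones.
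\item (Correction) Divide the second half into $J=1+\lfloor\frac14\log_2d\rfloor$ blocks of equal size, again ignoring any remainder. Let $H_j$ be the average of $I-\tilde M^{-1/2}XX^T\tilde M^{-1/2}$ over block $j$. Let $\hat H_r$ be the average of $H_{j_1}\cdots H_{j_r}$ over all \emph{ordered} $r$-tuples of distinct indices, and put
\[
\hat\Omega=\tilde M^{-1/2}\big(I+\hat H_1+\cdots+\hat H_J\big)\tilde M^{-1/2}.
\]
\end{enumerate}
Neither $q$ nor $\kappa$ needs to be known. The pilot is a median-of-means estimator of a familiar kind \citep{Depersin}. The correction is cheap: the sums over all orderings of a set of blocks satisfy a recursion over subsets, and there are only $2^J\le2d^{1/4}$ subsets.

Below, $C$ denotes constants that depend only on $q$, and
\[
\epsilon_\zeta=C\sqrt\zeta\quad\text{if }q<4,\qquad \epsilon_\zeta=(C\zeta)^{d/2}\quad\text{if }q=4 .
\]

\begin{theorem}\label{thm:prec}
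Under {\rm(M$_q$)}, for all $u,v\in\R^d$ and $x>0$,
\[
P\Big\{|u^T(\hat\Omega-\Omega)v|>x\,\omega\,(u^T\Omega u)^{1/2}(v^T\Omega v)^{1/2}\Big\}\le C/x+\epsilon_\zeta .
\]
\end{theorem}

For $q=4$, each bilinear form in $\Omega$ is thus estimated at the parametric rate $\sqrt{\kappa/N}$, even when $d$ is a small constant multiple of $N/\kappa$.

\subsection{Estimating $\beta$}

Let $g$ be a fixed function; $g=0$ is allowed. Assume that $n$ and $m$ are multiples of 3, discarding at most four observations if necessary. Split the data into three folds, indexed by $l$ modulo 3, each with $n/3$ labeled and $m/3$ unlabeled observations. From fold $l$ compute the estimator $\hat\Omega_l$ above and
\[
S_l=\check E_l(XX^T),\qquad \gamma_l=\bar E_l\{X(Y-g)\}+\check E_l(Xg),\qquad b_l=S_l^{-1}\gamma_l ,
\]
with $b_l=0$ if $S_l$ is singular. Our estimator is
\begin{equation}\label{eq:est}
\hat\beta_g=\frac13\sum_{l=1}^3\Big\{b_{l+1}+\hat\Omega_{l+2}\,(\gamma_l-S_lb_{l+1})\Big\}.
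\end{equation}
The vector $\gamma_l$ is the usual imputation estimate \citep{CC,PPI}, and the use of separate folds for the two nuisance quantities follows \citet{NR}. When $m=0$, $g$ cancels.

A poor choice of $g$ can make $\Sigma_g$ larger than $\Sigma_{LSE}$. For $d=o(n)$ we therefore define a safe estimator, which combines the control variates of \citet{Azriel} across coordinates. Put $\tau=\log(n/d)$, and let $[\,\cdot\,]$ truncate each coordinate to $[-\tau,\tau]$. Set aside two sets of $n_0=\lceil\sqrt{nd}\rceil$ labeled observations.
\begin{enumerate}
\item (Define the control variates) From the first set compute the pilot $\tilde M$ and the LSE $\tilde b$. With $\tilde h=L^T\tilde M^{-1}X$, put
\[
\tilde W=[\tilde h(Y-\tilde b^TX)],\qquad
\tilde U=\Big(1,\ [\tilde h]\otimes\tilde M^{-1/2}X,\ [\tilde h]\,[g-\tilde b^TX]\Big).
\]
\item (Regress) Let $\hat B$ minimize the average of $\|\tilde W-B^T\tilde U\|^2+\|B\|_F^2/\tau$ over the second set. Put $\hat\phi=\hat B^T\tilde U$.
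\item (Correct) On the remaining data compute $\hat\theta_S=L^T\hat\beta_{\rm sup}-(\bar E-\check E)\hat\phi$, where $\hat\beta_{\rm sup}$ is \eqref{eq:est} computed from the labeled observations alone.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume {\rm(M$_q$)}.
\begin{enumerate}
\item[(i)] Let $s^2=\nu\|\delta\|_*^2+(1-\nu)\|Y-g\|_*^2<\infty$, and define ${\rm Rem}$ by
\[
\hat\beta_g-\beta=\Omega\,\bar E\{X(Y-g)\}+\Omega\,\check E\{X(g-\beta^TX)\}+{\rm Rem}.
\]
Then, for all $n,m,d$, all $c\in\R^d$ and all $x>0$,
\[
P\Big\{\sqrt n\,|c^T{\rm Rem}|>x\,s\,(c^T\Omega c)^{1/2}\Big\}\le C\sqrt\zeta/x+\epsilon_\zeta .
\]
\item[(ii)] If {\rm(R)} holds and $d=o(N^{2-4/q})$, then $L^T\hat\beta_g$ is $\AN(\theta,\Sigma_g)$. For $q=4$ the condition is $p=o(n+m)$.
\item[(iii)] If {\rm(R)} holds, $q=4$ and $d=o(n)$, then $\hat\theta_S$ is $\AN(\theta,\Sigma_S)$ for non-random matrices $\Sigma_S$ that satisfy
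\[
\Sigma_S\preceq\Sigma_{LSE}+o(1)I,\qquad \Sigma_S\preceq\Sigma_g+o(1)I .
\]
If further $\|h\|^4$ is uniformly integrable and the $v_j^TMv_j$ are bounded, then $\Sigma_S\preceq\Sigma_{PI}+o(1)I$.
\end{enumerate}
\end{theorem}

In part (iii) the function $g$ is optional: it may be deleted from $\tilde U$, from (R) and from the conclusion. The $v_j^TMv_j$ are bounded if $\Var(h_jv^TX)/(v^TMv)$ is bounded away from zero, which is the uniform version of the invertibility condition in \citet{Azriel}. In this range of $p$, the matrices $\Sigma_{LSE}$ and $\Sigma_{PI}$ are benchmarks that the LSE and PI themselves need not attain.

Part (i) also covers proportional dimensions. If $q=4$ and $\kappa d\le c_0N$ for a small absolute constant $c_0$, then $\epsilon_\zeta\to0$. The linear part of $\sqrt n\,c^T(\hat\beta_g-\beta)$ has variance at most $s^2c^T\Omega c$, so $c^T\hat\beta_g$ is root-$n$ consistent whenever this quantity is bounded.

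\section{Semi-parametric efficiency and optimality}\label{sec:opt}

\subsection{Semi-parametric efficiency}

To learn $g$ from the data, split both samples in half. Fit $\hat g$ on each half by any method, compute \eqref{eq:est} on the other half, and average the two results to get $\hat\beta_{CF}$.

\begin{corollary}\label{cor:eff}
Under the conditions of Theorem \ref{thm:main}(ii), if $\|\hat g-g\|_*\to0$ in probability, then $L^T\hat\beta_{CF}$ is $\AN(\theta,\Sigma_g)$. If this holds with $g=\mu$, the covariance is $\Sigma_{\rm eff}$. For fixed $G$ with $E\|X\|^4<\infty$ and $E(Y^2\|X\|^2)<\infty$, there is a choice of $\hat g$, not depending on $G$, for which $\hat\beta_{CF}$ is $\AN(\beta,\Sigma_{\rm eff})$.
\end{corollary}

The last statement is a routine consequence of universal consistency. It shows that the assumptions of \citet{Azriel} already allow full efficiency, with no smoothness.

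\subsection{Optimality of the range of $p$}

In the next theorem $\theta=\beta_1$. Properties of distributions and of estimators are understood to hold along every sequence $G_n\in\mathcal G_n$.

\begin{theorem}\label{thm:low}
In each of the following cases there are families $\mathcal G_n$ of distributions with the stated properties.
\begin{enumerate}
\item[(i)] Let $\kappa\ge3$ and $p/N\to\gamma\in(0,\infty]$. Conditions {\rm(M$_4$)} and {\rm(R)} hold with $g=0$, and $\Sigma_g\to\Sigma_{\rm eff}=1$. If $\kappa\gamma<3$, every $\AN(\theta,\sigma^2)$ estimator has $\sigma^2\ge1/(1-\kappa\gamma/3)$. If $\kappa\gamma\ge3$, no estimator is root-$n$ consistent.
\item[(ii)] Let $p/n\to\gamma\in(0,\infty]$, with $m$ arbitrary. Condition {\rm(M$_4$)} holds with $\kappa=3$, {\rm(R)} holds with $g$ deleted, and $\Sigma_{LSE}=1$. The conclusions of (i) hold with $\gamma$ in place of $\kappa\gamma/3$.
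\item[(iii)] Let $2<q<4$ and $p/(Nn^{1-4/q})\to\infty$. Condition {\rm(M$_q$)} holds with an absolute constant $\kappa$, and {\rm(R)} holds with $g=0$. No estimator is root-$n$ consistent.
\end{enumerate}
\end{theorem}

Thus for $q=4$ the range in Theorem \ref{thm:main}(ii) is exact, and the threshold $N/\kappa$ for root-$n$ consistency is right up to an absolute constant. Part (ii), which is the classical loss of degrees of freedom, shows that the range in Theorem \ref{thm:main}(iii) is exact. By part (iii), the critical dimension for $m=O(n)$ is $n^{2-4/q}$ for every $q\in(2,4]$. So with fewer than four moments a power of $n$ is lost, although the sandwich variance stays bounded and the Lindeberg condition holds.

\section{Estimating the standard errors of the estimates}\label{sec:se}

Assume the conditions of Theorem \ref{thm:main}(ii). Take $b=b_1$ from fold 1 and $\tilde h=L^T\tilde M^{-1}X$ with the pilot of fold 2. Let $\overline{\Cov}$ be the empirical covariance over the labeled part of fold 3, and put
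\[
\hat\Sigma=\nu\,\overline{\Cov}\{\tilde h(Y-b^TX)\}+(1-\nu)\,\overline{\Cov}\{\tilde h(Y-g)\}.
\]
Then $\hat\Sigma-\Sigma_g\to0$ in probability, so Wald intervals are valid when $\Sigma_g$ is bounded away from singularity.

Indeed, with $h,\beta$ in place of $\tilde h,b$, this is the weak law of large numbers under uniform integrability. By (R) and Lemma \ref{lem:pilot} below,
\[
\bar E_3\big(\|\tilde h-h\|^2\{\delta^2+(Y-g)^2\}\big)=o_p(1).
\]
It remains to replace $\beta$ by $b$. The proof of Theorem \ref{thm:main}(i) gives $(b-\beta)^TM(b-\beta)=O_p(d/n)$. Using $\sum a_i^2\le(\sum|a_i|^{q/2})^{4/q}$, (M$_q$) and Markov's inequality,
\[
\nu\,\bar E_3\big(\|\tilde h\|^2\{(b-\beta)^TX\}^2\big)=O_p(\nu\,n^{4/q-1}d/n)=O_p(\zeta)=o_p(1).
\]

\section{Discussion}\label{sec:dis}

Under fourth moments, the number of predictors that can be handled is set by the total sample size, while the guarantee of doing no worse than the sandwich covariance is set by the number of labels. Three questions remain.

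First, we have no polynomial time algorithm for the pilot under (M$_q$) alone. The proofs use the pilot only through Lemma \ref{lem:pilot}. For sub-Gaussian predictors the sample Gram matrix is accurate enough, and the whole procedure then runs in polynomial time.

Second, when $q<4$ and $m/n\to\infty$, there is a gap between the sufficient condition $p=o(N^{2-4/q})$ and the necessary condition $p=O(Nn^{1-4/q})$.

Third, when $p$ is a small multiple of $N$ we obtain the root-$n$ rate, but no limit distribution or optimal constant.

\appendix
\section{Proofs}\label{sec:proofs}

The bounds in Theorems \ref{thm:prec} and \ref{thm:main}(i) are trivial unless $\zeta$ is below a small constant depending on $q$, so we assume that it is. Note that $\zeta\ge d/N$. The constructions commute with linear changes of $X$, except for the choice of $\tilde M$ among near-minimizers, which plays no role. We may therefore take $M=I$ when convenient.

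For i.i.d.\ random vectors $\xi_i$, symmetrization gives
\[
E\Big\|\frac1N\sum_{i=1}^N(\xi_i-E\xi_i)\Big\|\le\frac2N\,E\Big(\sum_i\|\xi_i\|^2\Big)^{1/2}\le2N^{2/q-1}\big(E\|\xi_1\|^{q/2}\big)^{2/q}.
\]
If $M=I$, Minkowski's inequality in $L_{q/2}$ gives $(E\|X\|^q)^{1/q}\le\kappa^{1/4}\sqrt d$. Hence the sample Gram matrix $S$ of $N$ observations satisfies, for unit vectors $u,v$,
\begin{equation}\label{eq:lln}
E|u^T(S-I)v|\le2\omega,\qquad E\|(S-I)v\|\le2\sqrt\zeta .
\end{equation}

\subsection*{Two lemmas}

\begin{lemma}\label{lem:pilot}
Let the pilot $\tilde M$ and the sample Gram matrix $S$ be computed from $N$ observations. With probability at least $1-(C\zeta)^{d/2}$,
\[
\|\tilde M^{-1/2}M\tilde M^{-1/2}-I\|\le4\zeta^{1/4}\qquad\text{and}\qquad S\succeq M/5 .
\]
\end{lemma}

\begin{proof}
We use the double sampling argument for $\epsilon$-nets \citep{HW}. Put $\ell=6d+1$ and $\eta=\zeta^{1/4}\le1/16$. Call a group \emph{bad} for $v$ if its average of $(v^TX)^2$ differs from $v^TMv$ by more than $\eta\,v^TMv$. Each group has at least $N/(14d)$ observations. By \eqref{eq:lln}, a given group is bad for a given $v$ with probability at most
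\[
2\sqrt\kappa\,(14d/N)^{1-2/q}/\eta\le8\zeta^{1/4}=:\alpha .
\]
Let $\mathcal F$ be the event that some $v$ has at least $3d+1$ bad groups. Add independent groups to reach a total of $T=\lceil\ell/\alpha\rceil$. For a fixed $v$, with probability at least $1/2$ no more than $2\ell$ of the added groups are bad. So $P(\mathcal F)\le2P(\mathcal F')$, where $\mathcal F'$ is the event that some $v$ has at most $3\ell$ bad groups in all, of which at least $3d+1$ are among the first $\ell$.

The set of bad groups is determined by the signs of $2T$ quadratic polynomials in $v\in\R^d$. By Warren's bound \citep[Corollary 2.1]{GJ}, $T'\ge d$ polynomials of degree at most 2 in $d$ variables have at most $(16eT'/d)^d$ sign patterns. There are thus at most $(C/\alpha)^d$ possible sets. Put the $T$ groups in random order, which does not change their joint law. A given set of at most $3\ell$ groups occupies at least $3d+1$ of the first $\ell$ positions with probability at most $2^\ell(3\ell/T)^{3d+1}\le2^\ell(3\alpha)^{3d}$. Therefore $P(\mathcal F)\le(C\alpha^2)^d\le(C\zeta)^{d/2}$.

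Outside $\mathcal F$ we have $\Phi(M)\le\eta$, and so $\Phi(\tilde M)\le\eta+1/N\le2\eta$. It follows that $v^TMv/v^T\tilde Mv$ lies between $(1-2\eta)/(1+\eta)$ and $(1+2\eta)/(1-\eta)$, which is the first claim. For every $v$, the groups that are not bad contain at least a quarter of the sample. Hence $v^TSv\ge\frac14(1-\eta)v^TMv\ge v^TMv/5$.
\end{proof}

A \emph{turn} of a permutation $\pi$ of $\{1,\ldots,r\}$ is a position $1<i<r$ at which $\pi(i)$ is larger than both of $\pi(i\pm1)$, or smaller than both. Let $t(\pi)$ be the number of turns.

\begin{lemma}\label{lem:turn}
Let $Z\in\R^d$ be a bounded random vector and $A=E(ZZ^T)$. Suppose that $K>0$, $\vartheta\ge d^{-1/4}$ and $\Lambda=Kd$ satisfy, for all unit vectors $w$,
\[
\|A\|^2\le K,\qquad E\{\|Z\|^2(w^TZ)^2\}\le\Lambda,\qquad E(w^TZ)^4\le\vartheta^4\Lambda .
\]
Define the seminorm $|y|_\sharp=\sup_{\|w\|=1}\|(y^TZ)(w^TZ)\|_2$. Let $D_1,\ldots,D_r$ be independent copies of $ZZ^T-A$, and let
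\[
\Psi(D_1,\ldots,D_r)=y^TD_1A_1D_2\cdots A_{r-1}D_rz ,
\]
where $y,z$ are fixed vectors and the $A_i$ are fixed matrices with $\|A_i\|\le1$. Then, for every permutation $\pi$,
\[
\big|E\{\Psi(D_1,\ldots,D_r)\Psi(D_{\pi(1)},\ldots,D_{\pi(r)})\}\big|\le2^r\,\|y\|\,\|z\|\,|y|_\sharp\,|z|_\sharp\,\Lambda^{r-1}\vartheta^{t(\pi)} .
\]
\end{lemma}

\begin{proof}
For $r=1$ the left side is at most $E\{(y^TZ)^2(z^TZ)^2\}$. This is bounded by both $|y|_\sharp^2\|z\|^2$ and $|z|_\sharp^2\|y\|^2$, and so by their geometric mean.

Let $r\ge2$. By independence, the expectation is a contraction of $r$ copies $T_1,\ldots,T_r$ of the array
\[
T_{abce}=E(Z_aZ_bZ_cZ_e)-A_{ab}A_{ce}.
\]
The indices $a,b$ are joined along the path $1,2,\ldots,r$, and the indices $c,e$ along the path $\pi(1),\ldots,\pi(r)$. The edges carry the matrices $A_i$, and the two ends of each path carry $y$ and $z$.

Orient every edge from the smaller label to the larger. On the first path, regard $y$ as an input of $T_1$ and $z$ as paired with an output of $T_r$. On the second path, absorb $y$ into $T_{\pi(1)}$ and $z$ into $T_{\pi(r)}$. Each $T_i$ is now a linear map from the tensor product of its incoming indices to that of its outgoing indices. The contraction is obtained by applying $T_1,\ldots,T_r$ and the edge matrices in order, each tensored with the identity on the other open indices. Its absolute value is therefore at most $\|y\|\|z\|\prod_i\|T_i\|$. (This way of bounding a contraction is standard; compare \citealp{MS}.)

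Each $T_i$ has one incoming and one outgoing index on the first path. We bound the fourth moment part and the $A\otimes A$ part separately, in three cases. Throughout, $w$ is a unit vector and $F,F'$ are matrices of Frobenius norm one, so that
\[
E(Z^TFZ)^2\le E(\|Z\|^2\|FZ\|^2)\le\Lambda .
\]

\emph{Ends of the second path.} There are two indices on one side and one on the other. We have $|E\{(Z^TFZ)(w^TZ)(y^TZ)\}|\le\Lambda^{1/2}|y|_\sharp$. The $A\otimes A$ part has norm $\|A\|\|Ay\|\le\Lambda^{1/2}|y|_\sharp$. So $\|T_{\pi(1)}\|\le2\Lambda^{1/2}|y|_\sharp$, and likewise $\|T_{\pi(r)}\|\le2\Lambda^{1/2}|z|_\sharp$.

\emph{Interior vertices that are not turns.} There are two indices on each side. We have $|E\{(Z^TFZ)(Z^TF'Z)\}|\le\Lambda$ and $\|A\|^2\le\Lambda$. So $\|T_i\|\le2\Lambda$.

\emph{Turns.} There are three indices on one side and one on the other. The $A\otimes A$ part has norm $\|A\|\|A\|_F\le K\sqrt d\le\vartheta\Lambda$. The other part has norm $\sup_w\|E\{(w^TZ)Z^{\otimes3}\}\|_F$. Let $Z'$ be an independent copy of $Z$. When $Z,Z'\ne0$,
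\[
2|w^TZ|\,|w^TZ'|\le(w^TZ)^2\frac{\|Z'\|}{\|Z\|}+(w^TZ')^2\frac{\|Z\|}{\|Z'\|}.
\]
Using this, symmetry and the Cauchy--Schwarz inequality,
\begin{align*}
\|E\{(w^TZ)Z^{\otimes3}\}\|_F^2&=E\{(w^TZ)(w^TZ')(Z^TZ')^3\}\\
&\le E\{(w^TZ)^2\|Z\|^2\}\,\sup_{\|e\|=1}E\{\|Z'\|\,|e^TZ'|^3\}
\le\Lambda\cdot\Lambda^{1/2}(\vartheta^4\Lambda)^{1/2}=\vartheta^2\Lambda^2 .
\end{align*}
So $\|T_i\|\le2\vartheta\Lambda$. Multiplying the $r$ bounds proves the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:prec}}

Condition on the first half of the sample, and suppose that the conclusion of Lemma \ref{lem:pilot} holds for it. Put $Z=\tilde M^{-1/2}X$, $A=E(ZZ^T)$ and $H=I-A$. Then $\|H\|\le C\zeta^{1/4}\le1/8$ and $\|w^TZ\|_q\le2\kappa^{1/4}\|w\|$. Also $\Omega=\tilde M^{-1/2}A^{-1}\tilde M^{-1/2}$ and $\tilde M^{-1}\preceq2\Omega$. With $\hat H_0=I$, it is enough to show that for unit vectors $u,v$
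\begin{equation}\label{eq:goal}
P\Big\{\Big|u^T\Big(\sum_{l=0}^J\hat H_l-A^{-1}\Big)v\Big|>(x+C)\omega\Big\}\le C/x .
\end{equation}
We need this for all $x\ge1$ if $q=4$. If $q<4$ we need it only for $1\le x\le\zeta^{-1/2}$, since larger $x$ are then covered by the term $\epsilon_\zeta$.

\medskip\noindent\underline{\em Step 1: truncation.} Define
\[
\mathcal R=\frac{\|Z\|}{\sqrt d}+\sum_{a\ge0}2^a\big(|Z^TH^au|+|Z^TH^av|\big),\qquad
\lambda=\kappa^{1/4}N^{1/q}\sqrt x,\qquad Z_\circ=Z\,1\{\mathcal R\le\lambda\}.
\]
Then $\|\mathcal R\|_q\le10\kappa^{1/4}$. The probability that $Z_\circ\ne Z$ for some observation is at most $Cx^{-q/2}\le C/x$. We may therefore compute the $H_j$ from $Z_\circ$. Put $A_\circ=E(Z_\circ Z_\circ^T)$ and $H_\circ=I-A_\circ$. For unit $w$, H\"older's inequality gives
\begin{align*}
w^T(A-A_\circ)w&\le\lambda^{2-q}E\{\mathcal R^{q-2}(w^TZ)^2\}\le C\omega,\\
E\{\mathcal R^2(w^TZ_\circ)^2\}&\le\lambda^{4-q}E\{\mathcal R^{q-2}(w^TZ)^2\}\le K,\\
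E(w^TZ_\circ)^4&\le(\lambda\sqrt d)^{4-q}E|w^TZ|^q\le Kd^{2-q/2},
\end{align*}
where $K=CN\omega^2x^{2-q/2}$ with $C$ large. In particular $\|H_\circ-H\|\le C\omega$ and $\|H_\circ\|\le C\zeta^{1/4}\le1/4$. Since $N\omega^2\ge1$, we also have $\|A_\circ\|^2\le K$. Thus $Z_\circ$ satisfies the conditions of Lemma \ref{lem:turn} with $\Lambda=Kd$ and $\vartheta=d^{-(q-2)/8}$. Our restriction on $x$ gives $\Lambda/N\le C\sqrt\zeta$.

The definition of $\mathcal R$ gives $|H^au|_\sharp\le2^{-a}\sqrt K$. Moreover $|y|_\sharp\le\sqrt{Kd}\,\|y\|$ for every $y$, $\|H_\circ^a-H^a\|\le Ca4^{-a}\omega$, and $\omega\sqrt d\le1$. Hence
\begin{equation}\label{eq:ends}
|H_\circ^au|_\sharp\le C2^{-a}\sqrt K,\qquad |H_\circ^av|_\sharp\le C2^{-a}\sqrt K .
\end{equation}

\medskip\noindent\underline{\em Step 2: bias.} We have $E\hat H_l=H_\circ^l$ and $4^J\ge\sqrt d$. Therefore
\begin{equation}\label{eq:bias}
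\Big\|\sum_{l=0}^JH_\circ^l-A^{-1}\Big\|\le\tfrac43\|H_\circ\|^{J+1}+\|A_\circ^{-1}-A^{-1}\|\le C\sqrt\zeta\,4^{-J}+C\omega\le C\omega .
\end{equation}

\medskip\noindent\underline{\em Step 3: counting permutations.} Cutting a permutation after each of its $t$ turns gives $t+1$ monotone stretches of alternating direction. The permutation is determined by the first direction and by the stretch to which each value belongs. So at most $2(t+1)^r$ permutations have $t$ turns. For $2\le r\le J$ we have $d\ge16^{r-1}\ge4^r$, and so $\vartheta\le2^{-r(q-2)/4}$. It follows that
\begin{equation}\label{eq:count}
\sum_\pi\vartheta^{t(\pi)}\le2\sum_{t\ge0}\big\{(t+1)2^{-t(q-2)/4}\big\}^r\le C^r .
\end{equation}
The final bound is trivially true for $r=1$ as well.

\medskip\noindent\underline{\em Step 4: variance.} Write $H_j=H_\circ-\Delta_j$. Each $\Delta_j$ is the average of $N_0$ independent copies of $Z_\circ Z_\circ^T-A_\circ$, where the block size satisfies $JN_0\ge N/8$. Let $(J)_r=J!/(J-r)!\ge(J/e)^r$. For $a=(a_0,\ldots,a_r)$ with non-negative integer entries and sum $|a|$, put
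\[
W_r(a)=\frac1{(J)_r}\sum_{j_1,\ldots,j_r\ \rm distinct}u^TH_\circ^{a_0}\Delta_{j_1}H_\circ^{a_1}\cdots\Delta_{j_r}H_\circ^{a_r}v .
\]
Expanding the products that define $\hat H_l$ gives
\[
\sum_{l=0}^Ju^T(\hat H_l-H_\circ^l)v=\sum_{r=1}^J(-1)^r\sum_{|a|\le J-r}W_r(a).
\]
Two summands of $W_r(a)$ are uncorrelated unless they use the same set of blocks. By multilinearity, $EW_r(a)^2$ is therefore $\{(J)_rN_0^r\}^{-1}$ times a sum over $\pi$ of expectations of the form in Lemma \ref{lem:turn}. There $y=H_\circ^{a_0}u$, $z=H_\circ^{a_r}v$ and $A_i=H_\circ^{a_i}$, with $\|A_i\|\le4^{-a_i}$. The lemma, \eqref{eq:ends} and \eqref{eq:count} give
\[
EW_r(a)^2\le4^{-|a|}\,\frac{C^rK\Lambda^{r-1}}{N^r}.
\]
Since $\sum_a2^{-|a|}=2^{r+1}$ and $\Lambda/N$ is small, Minkowski's inequality yields
\[
\Big\|\sum_{l=0}^Ju^T(\hat H_l-H_\circ^l)v\Big\|_2\le C\sqrt{\frac KN}\,\sum_{r\ge1}\Big(\frac{C\Lambda}N\Big)^{(r-1)/2}\le C\omega\,x^{1-q/4}.
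\]
By Chebyshev's inequality, this sum exceeds $x\omega$ in absolute value with probability at most $Cx^{-q/2}\le C/x$. Together with \eqref{eq:bias}, this proves \eqref{eq:goal}. \qed

\subsection*{Proof of Theorem \ref{thm:main}}

Take $M=I$.

\medskip\noindent\underline{\em Part (i)} Let $\|c\|=1$. Put
\[
e_l=\gamma_l-S_l\beta=\bar E_l\{X(Y-g)\}+\check E_l\{X(g-\beta^TX)\}.
\]
This vector has mean zero, and the calculation \eqref{eq:Sigma} gives $\Cov(e_l)\preceq3s^2I/n$. The average of $e_1,e_2,e_3$ is the linear term in the theorem. Put $w=b_{l+1}-\beta$ and $\xi=\gamma_l-S_lb_{l+1}=e_l-S_lw$. The $l$th term of \eqref{eq:est} satisfies
\begin{equation}\label{eq:decomp}
b_{l+1}+\hat\Omega_{l+2}\xi-\beta=e_l-(S_l-I)w+(\hat\Omega_{l+2}-I)\xi .
\end{equation}
By Lemma \ref{lem:pilot}, the event $\mathcal E=\{S_{l+1}\succeq I/5\}$ has probability at least $1-\epsilon_\zeta$. On $\mathcal E$ we have $w=S_{l+1}^{-1}e_{l+1}$, so $E(\|w\|1_{\mathcal E})\le Cs\sqrt{d/n}$. As $S_l$ is independent of fold $l+1$, \eqref{eq:lln} gives
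\[
E\{|c^T(S_l-I)w|1_{\mathcal E}\}\le C\omega s\sqrt{d/n},\qquad E(\|\xi\|1_{\mathcal E})\le Cs\sqrt{d/n}.
\]
The matrix $\hat\Omega_{l+2}$ is independent of $(\xi,\mathcal E)$. Applying Theorem \ref{thm:prec} conditionally, we get for $y>0$
\[
P\big\{|c^T(\hat\Omega_{l+2}-I)\xi|>y,\ \mathcal E\big\}\le C\omega s\sqrt{d/n}\,/y+\epsilon_\zeta .
\]
Take $y=xs/(2\sqrt n)$ and recall that $\omega\sqrt d=\sqrt\zeta$. Markov's inequality for the middle term of \eqref{eq:decomp} and a union bound over $l$ complete the proof.

\medskip\noindent\underline{\em Part (ii)} Apply part (i) to each column of $L$. With $\phi=h\{\delta-(Y-g)\}$,
\[
L^T\hat\beta_g-\theta=\bar E(h\delta-\phi)+\check E\phi+o_p(n^{-1/2}).
\]
The leading term is a sum of independent vectors with total mean zero and covariance $\Sigma_g/n$. By (R), $\Sigma_g$ is bounded and the Lindeberg condition holds.

\medskip\noindent\underline{\em Part (iii)} Put $f=g-\beta^TX$, and define the population versions
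\[
W=[h\delta],\qquad U=(1,\,[h]\otimes X,\,[h][f]),\qquad B=\{E(UU^T)+I/\tau\}^{-1}E(UW^T),\qquad \phi_S=B^TU .
\]
We first show that $\|\hat\phi-\phi_S\|_2\to0$ in probability. Norms and expectations are over a new observation. Write $\lesssim$ for an inequality up to a fixed power of $\tau$ and a factor $O_p(1)$. Put $\eta=(d/n)^{1/8}$, so that $\eta$ times any power of $\tau$ tends to zero.

Lemma \ref{lem:pilot} gives $\|\tilde M-I\|=O_p(\eta)$. It also gives $\|\tilde b-\beta\|=O_p(\sqrt{d/n_0})=O_p(\eta)$, as in part (i). Truncation is 1-Lipschitz, so (M$_4$) and (R) yield
\[
\|\tilde W-W\|_2\lesssim\eta,\qquad \sup_{\|a\|=1}\|a^T(\tilde U-U)\|_2\lesssim\eta,\qquad
\sup_{\|a\|=1}\big(\|a^TU\|_4+\|a^T\tilde U\|_4\big)\lesssim1,\qquad \|B\|\lesssim1 .
\]
Let $\hat E$ be the average over the second set. Since $B/\tau=E\{U(W-B^TU)^T\}$,
\[
\hat B-B=\{\hat E(\tilde U\tilde U^T)+I/\tau\}^{-1}\Big(\hat E\{\tilde U(\tilde W-B^T\tilde U)^T\}-E\{U(W-B^TU)^T\}\Big).
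\]
The inverse has norm at most $\tau$. Given the first set, the second factor has a mean of norm $\lesssim\eta$. Its total variance is at most
\[
E\big(\|\tilde U\|^2\|\tilde W-B^T\tilde U\|^2\big)/n_0\lesssim d/n_0\le\eta^4 .
\]
Hence $\|\hat B-B\|\lesssim\eta$, and $\|\hat\phi-\phi_S\|_2\lesssim\eta$ as claimed.

The function $\hat\phi$ is independent of the remaining data. By part (i) with $m=0$,
\[
\hat\theta_S-\theta=\bar E(h\delta-\phi_S)+\check E\phi_S+o_p(n^{-1/2}).
\]
We have $E\|\phi_S\|^2\le E\|W\|^2=O(1)$, and $E\|\phi_S\|^4$ is at most a power of $\tau\le\log n$. Together with (R), this gives the Lindeberg condition. As $n_0=o(n)$, it follows that $\hat\theta_S$ is $\AN(\theta,\Sigma_S)$ with $\Sigma_S=\Sigma(\phi_S)$.

For the comparisons, let $a\in\R^k$ be a unit vector. The vector $Ba$ minimizes $E(a^TW-w^TU)^2+\|w\|^2/\tau$ over $w$, and $\|W-h\delta\|_2\to0$ by (R). Let $\phi$ be one of $0$, $hf$ and $\phi_{PI}$. Then $a^T(\phi-E\phi)$ is within $o(1)$ in $L_2$ of some $w^TU$ with $\|w\|$ bounded, uniformly in $a$. For $hf$ this follows from the uniform integrability of $\|hf\|^2$ and the boundedness of $\|h\|_2$ and $\|f\|_2$. For $\phi_{PI}$ it follows from
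\[
\|(h_j-[h_j])\,v_j^TX\|_2\le\kappa^{1/4}\|v_j\|\,\|h_j-[h_j]\|_4\to0 .
\]
Since $E(h\delta)=0$ and $\tau\to\infty$, we obtain
\[
\Var\{a^T(h\delta-\phi_S)\}\le\Var\{a^T(h\delta-\phi)\}+o(1),
\]
uniformly in $a$. The result now follows from \eqref{eq:Sigma}. \qed

\subsection*{Proof of Corollary \ref{cor:eff}}

Apply Theorem \ref{thm:main}(i) to each half, conditionally on the other. Replacing $\hat g$ by $g$ changes the linear term by $(\bar E-\check E)\{h(\hat g-g)\}$. This has conditional mean zero and conditional variance $O(\|\hat g-g\|_*^2/n)$. The two linear terms then average to the one in the proof of Theorem \ref{thm:main}(ii).

For fixed $G$, the moment conditions imply (M$_4$), and (R) with $g=\mu$ and $L=I$. The window kernel regression estimator, with bandwidth $b_n\to0$ and $nb_n^p\to\infty$, is $L_2$ consistent for every distribution with a square integrable response \citep[Theorem 5.1]{GKKW}. Let $\hat r$ be this estimator for the response $\|X\|Y$, and put $\hat g=\hat r/\|X\|$; recall that $\|X\|\ge1$. Then $\|\hat g-\mu\|_*^2\le\|\Omega\|\,E(\hat r-\|X\|\mu)^2\to0$ in probability. \qed

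\subsection*{Proof of Theorem \ref{thm:low}}

A limit that holds along every sequence $G_n\in\mathcal G_n$ is uniform over $\mathcal G_n$, and so it holds under mixtures. The same is true of tightness. For parts (i) and (ii) we construct, for each $a\ge0$, a law $Q_a$ of the data that is a mixture over distributions with $\theta=a/\sqrt n$, such that
\begin{equation}\label{eq:KL}
\limsup_n\KL(Q_a\|Q_0)\le\tfrac12a^2(1-\gamma')_+ .
\end{equation}
Here $\gamma'=\kappa\gamma/3$ in (i) and $\gamma'=\gamma$ in (ii). If $T$ is $\AN(\theta,\sigma^2)$, then $\sqrt nT$ tends to $N(a,\sigma^2)$ under $Q_a$. By data processing and lower semicontinuity of the divergence, $a^2/(2\sigma^2)$ is at most the left side of \eqref{eq:KL}. This is the variance bound. If $\gamma'\ge1$, Pinsker's inequality shows that $Q_a$ and $Q_0$ are asymptotically indistinguishable for every $a$, which rules out root-$n$ consistency.

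Below, $V,\ve\sim N(0,1)$ and $Z\sim N(0,I_{p-1})$ are independent.

\medskip\noindent\underline{\em Part (i)} Put $t=3/\kappa$. Independently, let $\xi=t^{-1/2}$ with probability $t$, and $\xi=0$ otherwise. Let $\mathcal G_n$ consist of the laws
\[
X_1=\xi(\pi^TZ+V),\qquad (X_2,\ldots,X_p)^T=\xi Z,\qquad Y=\theta\xi V+\ve,
\]
with $\pi\in\R^{p-1}$ and $|\theta|\le n^{-1/4}$. Then $\beta_1=\theta$, $h=\xi V$ and $\delta=\ve$. Every $v^TX$ has the law of $v_0+v_1\xi V$ for some scalars $v_0,v_1$. Its fourth moment is
\[
v_0^4+6v_0^2v_1^2+\kappa v_1^4\le\kappa(v_0^2+v_1^2)^2 ,
\]
which is (M$_4$). Condition (R) and the values of $\Sigma_g$ and $\Sigma_{\rm eff}$ are immediate.

Let $Q_a$ be the mixture over $\pi\sim N(0,\lambda^2I)$. The law of the $N$ predictor vectors does not depend on $a$. Let $N'\sim{\rm Bin}(N,t)$ be the number of observations with $\xi\ne0$, and let ${\bf Z}$ be their $N'\times(p-1)$ matrix of $Z$'s. Given all the predictors, the vector of their $V$'s is normal, with covariance at most $I$ and with a mean ${\bf w}$ that satisfies
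\[
E\|{\bf w}\|^2=E\tr(I+\lambda^2{\bf Z}{\bf Z}^T)^{-1}\longrightarrow E(N'-p+1)_+\qquad\text{as }\lambda\to\infty .
\]
By exchangeability, the labeled observations account for a fraction $n/N$ of $E\|{\bf w}\|^2$. Given the predictors, the labels are $N(0,I)$ under $Q_0$. Under $Q_a$ they are normal, with mean $\theta t^{-1/2}$ times the labeled part of ${\bf w}$ (padded with zeros) and covariance between $I$ and $(1+\theta^2/t)I$. Since $x-\log(1+x)\le x^2/2$ for $x\ge0$,
\[
\KL(Q_a\|Q_0)\le\frac{\theta^2}{2t}\,\frac nN\,E\|{\bf w}\|^2+\frac{n\theta^4}{4t^2}.
\]
Taking $\lambda=\lambda_n$ large enough gives \eqref{eq:KL}.

\medskip\noindent\underline{\em Part (ii)} Let $(X_1,\ldots,X_p)=(V,Z^T)$ and $Y=\theta V+\pi^TZ+\ve$. Mix over $\pi\sim N(0,\lambda^2I)$, and let ${\bf Z}$ be the matrix of the $n$ labeled $Z$'s. Then
\[
\KL(Q_a\|Q_0)=\tfrac12\theta^2E\tr(I+\lambda^2{\bf Z}{\bf Z}^T)^{-1},
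\]
which tends to $\frac12\theta^2(n-p+1)_+$ as $\lambda\to\infty$. This gives \eqref{eq:KL}.

\medskip\noindent\underline{\em Part (iii)} Let $p=2D$; for odd $p$, add an independent standard normal predictor. Let $a=a_n\to\infty$ so slowly that $a^4/n\to0$ and $a^{16/q}Nn^{1-4/q}/D\to0$. Put
\[
t=a^4/n,\qquad \lambda=t^{-1/q},\qquad \rho=t\lambda^2,\qquad \sigma=t^{2/q-1/2}/a .
\]
Then $\rho\to0$, $\sigma\to0$, $\sigma\rho=a/\sqrt n$ and $t\sigma^2\lambda^4=a^{-2}$. Write the predictors as $(Z_0,Z_1)\in\R^D\times\R^D$, and let $e$ be the first coordinate vector of $\R^D$. The family $\mathcal G_n$ is indexed by a sign and an orthogonal matrix $O$. An observation is of one of two types.
\begin{itemize}
\item With probability $1-t$ it is \emph{common}: $(Z_0,Z_1)\sim N(0,I_{2D})$ and $Y=\pm\sigma(Oe)^TZ_1+\ve$.
\item With probability $t$ it is \emph{rare}: $(Z_0,Z_1)=\lambda(\Gamma,O\Gamma)$ with $\Gamma\sim N(0,I_D)$, and $Y=\ve$.
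\end{itemize}
The predictors have mean zero and covariance matrix
\[
(1-t+\rho)I+\rho\begin{pmatrix}0&O^T\\O&0\end{pmatrix},
\]
so $\|M-I\|\to0$. Their covariance with $Y$ is $\pm(1-t)\sigma(0,Oe)$. The intercept is thus zero, and the vector of slopes is
\[
\pm\frac{\sigma}{1-t+2\rho}\big(-\rho e,\ (1-t+\rho)Oe\big).
\]
In particular $\sqrt n\,\beta_1=\mp a\{1+o(1)\}$.

Condition (M$_q$) holds because $t\lambda^q=1$. To check (R), note that given the type all variables are jointly normal. For the common type, $h$, $\delta$ and $Y$ have bounded variances. For $\|v\|=1$, the rare type contributes at most
\[
Ct\lambda^2(1+\sigma^2\lambda^2)=C(\rho+a^{-2})\to0
\]
to $E\{(v^TX)^2(\delta^2+Y^2)\}$. This gives both the bounds on the norms and the uniform integrability.

Let $Q_\pm$ be the laws of the data when $O$ is uniformly distributed on the orthogonal group. It remains to show that $\KL(Q_+\|Q_-)\to0$. Let $\Pi$ be the orthogonal projection onto the span of the vectors $\Gamma$ of all rare observations, labeled or not. Given the types, the $\Gamma$'s and the common predictors, the matrix $O'=O(2\Pi-I)$ is again uniformly distributed. We may thus generate $Q_+$ with $O$ and $Q_-$ with $O'$. The two samples then have identical predictors, since $O'\Gamma=O\Gamma$ for every rare observation. The labels of the common observations have coefficient vectors $\sigma Oe$ and $-\sigma O'e$, which differ by $2\sigma O\Pi e$.

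By rotation invariance, $E\|\Pi e\|^2=E({\rm rank}\,\Pi)/D\le Nt/D$. Condition on everything but the errors $\ve$. Convexity of the divergence then gives
\[
\KL(Q_+\|Q_-)\le2n\sigma^2E\|\Pi e\|^2\le2a^{16/q-2}Nn^{1-4/q}/D\to0 .
\]
The values of $\sqrt n\,\beta_1$ under $Q_+$ and $Q_-$ differ by $2a\{1+o(1)\}\to\infty$. Hence no estimator is root-$n$ consistent. \qed

\end{document}
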